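\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\nrm}[1]{\Vert #1\Vert_{\infty}}

\begin{document}

\title{Asymptotic homogeneity and dynamical scaling for discrete coagulation equations with diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the large-time behaviour of discrete coagulation-diffusion systems in a bounded domain of any dimension, for coagulation coefficients of degree $\gamma$ and diffusion coefficients of order $i^{-b}$. When $\gamma+b<1$, as in Smoluchowski's Brownian model, we prove for data of any size that the mass density converges uniformly to its mean, that at every point the moments follow the power laws predicted by dynamical scaling, and that every scaling limit is independent of the position and solves the homogeneous coagulation equation. For the constant kernel and an explicit class of perturbations, this yields convergence to a self-similar profile, uniformly in space. The threshold is sharp: when $\gamma+b>1$, there are data which never become homogeneous.
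\end{abstract}

\begin{center}
MSC subject class: 35B40, 35B45, 35K57, 82C21
\end{center}

\section{Introduction}\label{sec:intro}

This paper is concerned with the behaviour, for large times, of clusters which diffuse in a container and merge when they meet. The model goes back to Smoluchowski's theory of colloids \cite{Smo16,Smo17}, and its later uses are surveyed in \cite{LM04,BLL19}. Two questions dominate the mathematics of coagulation: whether mass can escape to infinite sizes (gelation), and whether the distribution of sizes approaches a universal self-similar shape (dynamical scaling). For models with diffusion, the first question has received most of the attention. Our subject is the second.

Let $\Omega$ be a smooth bounded connected open subset of $\R^N$, $N\ge1$, with outward normal $\mathbf n$, and let $\Omega_T=[0,T]\times\Omega$. The concentrations $c_i(t,x)\ge0$ of clusters of size $i\in\N^*$ obey
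\begin{equation}\label{eq:syst}
\left\{
\begin{aligned}
&\partial_t c_i-d_i\Delta c_i=Q_i(c) &&\text{on } \R_+\times\Omega,\\
&\nabla c_i\cdot\mathbf n=0 &&\text{on } \R_+\times\partial\Omega,\\
&c_i(0,\cdot)=c_i^{in} &&\text{on } \Omega,
\end{aligned}
\right.
\end{equation}
where $d_i>0$ and, for some coefficients $a_{i,j}=a_{j,i}\ge0$,
\begin{equation}\label{eq:Q}
Q_i(c)=Q_i^+(c)-Q_i^-(c)=\frac12\sum_{j=1}^{i-1}a_{i-j,j}c_{i-j}c_j-\sum_{j=1}^\infty a_{i,j}c_ic_j .
\end{equation}
Whenever the sums converge absolutely, the symmetry of the coefficients gives
\begin{equation}\label{eq:wf}
\sum_{i}\phi_i\,Q_i(c)=\frac12\sum_{i,j}a_{i,j}c_ic_j\,(\phi_{i+j}-\phi_i-\phi_j).
\end{equation}
We write $\av{\cdot}$ for the mean value over $\Omega$, $\nrm{\cdot}$ for the norm of $L^\infty(\Omega)$, and $P_\tau=e^{\tau\Delta}$ for the Neumann heat semigroup on $L^1(\Omega)$. The moments and the mean initial mass are
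\[
\rho_q(t,x):=\sum_{i=1}^\infty i^qc_i(t,x),\qquad \rho_q^{in}:=\rho_q(0,\cdot),\qquad m:=\av{\rho_1^{in}} .
\]
We use the notion of solution and the existence result of Lauren\c cot and Mischler \cite[Theorem 3]{LM02a}.

\begin{definition}\label{def:weak}
A weak solution of \eqref{eq:syst}-\eqref{eq:Q} is a sequence of nonnegative functions $c_i\in\C(\R_+;L^1(\Omega))$ such that $Q_i^\pm(c)\in L^1(\Omega_T)$ for all $T>0$, $\av{\rho_1(t)}\le m$ for all $t\ge0$, and
\[
c_i(t)=P_{d_it}\,c_i^{in}+\int_0^tP_{d_i(t-t')}\,Q_i(c(t'))\,dt' .
\]
\end{definition}

\begin{proposition}[\cite{LM02a}]\label{prop:exist}
If $a_{i,j}/j\to0$ as $j\to\infty$ for each $i$, and if $c_i^{in}\ge0$ and $\rho_1^{in}\in L^1(\Omega)$, then a weak solution exists.
\end{proposition}

Our assumptions involve constants $A\ge1$, $b\ge0$, $\nu\ge0$ and $\gamma\in\R$. For all $i\in\N^*$, we ask that
\begin{gather}
A^{-1}i^{-b}\le d_i\le A\,i^{-b},\qquad |d_{i+1}-d_i|\le A\,i^{-b-1},\label{hyp:d}\\
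a_{i,i}\ge A^{-1}i^{\gamma},\qquad a_{i,j}\le A\,i^{-b}j^{\gamma+b}\quad\text{for } j\ge i,\label{hyp:a}\\
j\mapsto j^{\nu}a_{i,j}\ \text{ is nondecreasing for } j\ge i.\label{hyp:mono}
\end{gather}
The initial data are nonnegative and satisfy
\begin{equation}\label{hyp:in}
\rho_q^{in}\in L^\infty(\Omega)\ \text{ for all } q\in\N^*,\qquad m>0 .
\end{equation}
The essential condition is
\begin{equation}\label{hyp:sub}
\gamma+b<1 .
\end{equation}

\begin{remark}
Assumptions \eqref{hyp:d}-\eqref{hyp:mono} and \eqref{hyp:sub} hold, with $\gamma=0$ and $b=1/3$, for Smoluchowski's Brownian model
\begin{equation}\label{eq:brown}
d_i=i^{-1/3},\qquad a_{i,j}=(i^{1/3}+j^{1/3})(i^{-1/3}+j^{-1/3}).
\end{equation}
They hold for the free-molecular model $d_i=i^{-2/3}$, $a_{i,j}=(i^{1/3}+j^{1/3})^2(i^{-1}+j^{-1})^{1/2}$, with $\gamma=1/6$. They also hold for $d_i=i^{-b}$ and $a_{i,j}=i^\alpha j^\beta+i^\beta j^\alpha$ when $\alpha,\beta\ge-b$ and $\gamma=\alpha+\beta<1-b$.
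\end{remark}

The scaling theory of the homogeneous equation \cite{FW66,DE88} predicts that the typical size at time $t$ is of order $s(t)$, where we set
\begin{equation}\label{eq:s}
s(t):=(1+t)^{\frac1{1-\gamma}},\qquad \kappa:=\frac{1-\gamma-b}{1-\gamma}.
\end{equation}
A cluster of that size keeps it for a time of order $t$, during which its mean square displacement is of order $t\,s(t)^{-b}\sim t^\kappa$. Thus \eqref{hyp:sub} says that typical clusters explore the container many times before doubling their size. The difficulty is that clusters much larger than $s(t)$ are almost immobile. They absorb smaller clusters which diffuse towards them, and this tends to concentrate the mass. Our first result rules out such a concentration for all times.

\begin{proposition}\label{prop:bounds}
Assume \eqref{hyp:d}-\eqref{hyp:sub}. Then \eqref{eq:syst}-\eqref{eq:Q} has exactly one weak solution. It satisfies $\av{\rho_1(t)}=m$ for all $t\ge0$, and for every real $q>\gamma$ there is a constant $C_q$ such that
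\begin{equation}\label{eq:upper}
\nrm{\rho_q(t)}\le C_q\,s(t)^{q-1}\qquad\text{for all } t\ge0 .
\end{equation}
\end{proposition}

Bounds on moments over a finite time interval are known in several settings. In $\R^N$, Hammond and Rezakhanlou \cite{HR07} obtained them, together with uniqueness and mass conservation, under the condition $a_{i,j}=o((i+j)(d_i+d_j))$, which for our coefficients is exactly \eqref{hyp:sub}; see also \cite{Rez14,Nor14}. In bounded domains, mass conservation was obtained by duality in \cite{CDF10}. Breden, Desvillettes and Fellner \cite{BDF17} proved that all moments are smooth when $a_{i,j}\le C(i^\gamma+j^\gamma)$, $\gamma<1$, and $d_i$ has a positive limit. Bouton \cite{Bou26} recently reached $a_{i,j}\le C(i+j)$ for $N\le2$, with $d_i$ bounded above and below. The point of Proposition \ref{prop:bounds} is its dependence on time, which turns out to be optimal. It allows $d_i\to0$; in return, it asks for more regularity in $i$ than \cite{BDF17,Bou26} and for a lower bound on $a_{i,i}$.

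\medskip

To describe the asymptotic distribution of sizes, suppose that
\begin{equation}\label{hyp:K}
a_{i,j}=K(i,j),\qquad K\in\C(]0,\infty[^2),\qquad K(\lambda y,\lambda z)=\lambda^\gamma K(y,z).
\end{equation}
For $T\ge1$ we introduce the rescaled distribution at the point $x$,
\begin{equation}\label{eq:resc}
f^T_t(x):=S\sum_{i=1}^\infty c_i(Tt,x)\,\delta_{i/S},\qquad S:=T^{\frac1{1-\gamma}},
\end{equation}
which is a measure on $]0,\infty[$ with first moment $\rho_1(Tt,x)$. We test it against the space $\C_\gamma$ of continuous functions on $]0,\infty[$ which are bounded by $C(y^q+y^{q'})$ for some $C$ and some $q,q'>\gamma$.

\begin{definition}\label{def:dust}
A solution from dust with mass $m$ is a vaguely continuous family $(f_t)_{t>0}$ of nonnegative measures on $]0,\infty[$ such that
\[
\int y\,df_t=m,\qquad \int y^q\,df_t\le C_q\,t^{\frac{q-1}{1-\gamma}}\quad\text{for all } q>\gamma,
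\]
and which solves the homogeneous coagulation equation
\begin{equation}\label{eq:hom}
\frac{d}{dt}\int\varphi\,df_t=\frac12\iint K(y,z)\,[\varphi(y+z)-\varphi(y)-\varphi(z)]\,df_t(y)\,df_t(z)
\end{equation}
in time-integrated form, for every $\varphi\in\C^1(\R_+)$ with $\varphi(0)=0$ and $\varphi'$ of at most polynomial growth.
\end{definition}

We can now state the main result.

\begin{theorem}\label{th:main}
Assume \eqref{hyp:d}-\eqref{hyp:sub}, and let $c$ be the solution of \eqref{eq:syst}-\eqref{eq:Q}.
\begin{itemize}
\item[(i)] For all $t\ge0$ and $q\ge1$,
\begin{equation}\label{eq:homog}
\nrm{\rho_1(t)-m}\le \frac{C}{(1+t)^{\kappa}},\qquad \nrm{\rho_q(t)-\av{\rho_q(t)}}\le \frac{C_q\,s(t)^{q-1}}{(1+t)^{\kappa}} .
\end{equation}
Moreover, there is $t_*$ such that, for all $q>\gamma$, $t\ge t_*$ and $x\in\overline\Omega$,
\begin{equation}\label{eq:twosided}
C_q^{-1}s(t)^{q-1}\le\rho_q(t,x)\le C_q\,s(t)^{q-1}.
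\end{equation}
If $\gamma=0$ and $\inf a_{i,j}>0$, then \eqref{eq:twosided} also holds for $q=0$.
\item[(ii)] Assume also \eqref{hyp:K}. Every sequence $T_n\to\infty$ has a subsequence along which, for some solution from dust $f$ with mass $m$,
\begin{equation}\label{eq:conv}
\sup_{x\in\overline\Omega}\Big|\int\varphi\,df_t^{T_n}(x)-\int\varphi\,df_t\Big|\longrightarrow0\qquad\text{for all } t>0,\ \varphi\in\C_\gamma .
\end{equation}
\item[(iii)] If \eqref{eq:hom} has only one solution from dust with mass $m$, then this solution is self-similar, and \eqref{eq:conv} holds along every sequence $T_n\to\infty$.
\end{itemize}
\end{theorem}

The diffusion coefficients, the domain and the initial distribution do not enter Definition \ref{def:dust}. Dynamical scaling for \eqref{eq:syst} is therefore reduced to a question on the homogeneous equation alone. That question can be answered for the following kernels.

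\begin{corollary}\label{cor:ss}
Let $a_{i,j}=K(i,j)$, where $K\in\C^2(]0,\infty[^2)$ is symmetric, bounded, homogeneous of degree $0$, and satisfies
\begin{equation}\label{hyp:pert}
\theta:=\sup_{y,z>0}\ z\,\big(2|\partial_yK|+y\,|\partial_y^2K|\big)<\tfrac12\inf K .
\end{equation}
Assume \eqref{hyp:d} with $b<1$, and \eqref{hyp:in}. Then there is a self-similar profile $\Phi$, depending only on $K$ and $m$, such that for all $\varphi\in\C_0$ (that is, $\C_\gamma$ with $\gamma=0$),
\[
\lim_{t\to\infty}\ \sup_{x\in\overline\Omega}\Big|\,t\sum_{i=1}^\infty\varphi\Big(\frac it\Big)c_i(t,x)-\int\varphi\,d\Phi\,\Big|=0 .
\]
For $K=2$, one has $d\Phi=m^{-1}e^{-y/m}dy$.
\end{corollary}

\begin{remark}
For the Brownian model \eqref{eq:brown}, Theorem \ref{th:main} shows that the mass density becomes uniform at least as fast as $t^{-2/3}$, that the number of clusters $\rho_0(t,x)$ is of exact order $1/t$ at every point, and that all scaling limits solve the homogeneous equation. We do not verify the hypothesis of (iii) for this kernel, so its convergence to a single profile is conditional here. We do not claim that the rate in \eqref{eq:homog} is optimal. A non-constant example of \eqref{hyp:pert} is $K=1+\varepsilon yz/(y+z)^2$ with $0<\varepsilon<1/6$.
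\end{remark}

Without diffusion, convergence to self-similarity was proved for the constant kernel in \cite{KP94,MP04}, and for its small bounded perturbations in \cite{CT21}. With diffusion, the large-time results we know of concern the decay of the individual concentrations (see \cite{BW97,LM04}), or the convergence to equilibrium when fragmentation balances coagulation \cite{LM02b,CaDF08}. To our knowledge, Theorem \ref{th:main} is the first to give the coarsening rate and the scaling limits of large, inhomogeneous solutions with size-dependent diffusion.

\medskip

Our last result shows that the threshold \eqref{hyp:sub} cannot be raised. Beyond it, the total displacement of mass over all times is at most of order $\sqrt m$, in the following sense.

\begin{proposition}\label{prop:freeze}
Assume that $\gamma<1<\gamma+b$, that $d_i\le A\,i^{-b}$, and that $a_{i,j}\ge A^{-1}i^\gamma$ for $i\le j\le2i$. Let $c$ be any weak solution, with $0<m<\infty$. Then $\rho_1(t)$ converges weakly to a measure on $\overline\Omega$ as $t\to\infty$. Moreover, for every nonnegative $\varphi\in\C^2(\overline\Omega)$ with $\nabla\varphi\cdot\mathbf n=0$,
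\begin{equation}\label{eq:freeze}
\sup_{t\ge0}\ \av{\varphi\,\rho_1(t)}\le\av{\varphi\,\rho_1^{in}}+C\sqrt m\,\big(\nrm{\varphi}+\nrm{\Delta\varphi}\big),
\end{equation}
where $C$ depends only on $A$, $b$ and $\gamma$.
\end{proposition}

\begin{remark}
If the data vanish on a given ball and $m$ is large enough, then \eqref{eq:freeze}, with $\varphi$ supported in that ball, prevents $\rho_1(t)$ from converging to $m$, even weakly. For the constant kernel this failure is not caused by gelation, see Remark \ref{rem:const}. The borderline case $\gamma+b=1$ is not treated in this paper.
\end{remark}

The proofs start from the idea of \cite{BDF17} that small clusters can be bounded one by one, while large clusters should be grouped with others of comparable diffusivity. We use infinitely many groups, the dyadic shells of sizes, and study each of them over its own mixing time. As in \cite{HR07}, each $c_i$ is tested against its own heat kernel. The main step is to show that, for a shell of large sizes, the effect of coagulation during one mixing time is small in $L^\infty$, at all times and whatever the size of the data.

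\medskip

Section \ref{sec:pot} contains the linear estimates behind this smallness. They are applied in Section \ref{sec:mom} to prove Proposition \ref{prop:bounds}. Theorem \ref{th:main} and Corollary \ref{cor:ss} are proved in Section \ref{sec:scal}, and Proposition \ref{prop:freeze} in Section \ref{sec:freeze}. The Appendix derives the heat kernel bounds that we use.

\section{Potential estimates}\label{sec:pot}

Let $H_\tau(x,x')$ be the Neumann heat kernel, normalised so that $P_\tau f(x)=\av{H_\tau(x,\cdot)f}$. The following consequence of the classical Gaussian bounds is proved in the Appendix.

\begin{lemma}\label{lem:heat}
We have $H_\tau\le C(1+\tau^{-N/2})$ for $\tau>0$, and $|H_\tau-1|\le Ce^{-\lambda_0\tau}$ for $\tau\ge1$, with $\lambda_0>0$. For every $L\ge1$ there are $\Lambda,C,\lambda>0$ such that, for all $\tau>0$ and $\sigma\in[\tau/L,L\tau]$,
\begin{align}
H_\sigma+\sigma|\partial_\sigma H_\sigma|&\le C\,H_{\Lambda\tau},\label{eq:heat1}\\
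|H_\sigma-1|+\sigma|\partial_\sigma H_\sigma|&\le C\,e^{-\lambda\tau}(H_{\Lambda\tau}+1).\label{eq:heat2}
\end{align}
\end{lemma}

The next proposition applies to any finite system which dissipates mass. The positive Green operator in its proof is analogous to the one of \cite{HR07}, and bounds on time integrals of $\sum d_iv_i$ are a standard tool for such systems (see for instance \cite{FMT20}). What we need is that the constants do not depend on time, on the number of species, or on the largest diffusion coefficient.

\begin{proposition}\label{prop:pot}
Let $L\ge1$ and $\tau>0$. Let $v_1,\dots,v_n\ge0$ be mild solutions of $\partial_tv_i-d_i\Delta v_i=f_i$ with Neumann conditions, where $f_i\in L^1(\Omega_T)$ for all $T$, $\sum_if_i\le0$ and $d_i\ge1/(L\tau)$. Set $V=\sum_iv_i$ and $W=\sum_id_iv_i$, and assume that for some $M,\Theta>0$,
\[
W\le M,\qquad \nrm{V(0)}+\sup_{t\ge0}\int_t^{t+\tau}\av{W(t')}\,dt'\le\Theta .
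\]
Then there is $C=C(\Omega,L)$ such that, for all $t\ge0$ and $\Lambda>0$, with $t^-=\max(t-\tau,0)$,
\begin{equation}\label{eq:kato}
\Big\Vert\int_{t^-}^tP_{\Lambda(t-t')/\tau}\,W(t')\,dt'\Big\Vert_\infty\le C\,\Theta\,\log\Big(2+\frac{\tau M}\Theta\Big).
\end{equation}
\end{proposition}

\begin{proof}
Define
\[
Gf:=C_0\av f+\int_0^\infty\big(P_\sigma f-\av f\big)\,d\sigma,\qquad C_0:=1+\int_1^\infty\sup|H_\sigma-1|\,d\sigma .
\]
Since $H_\sigma\ge0$, the operator $G$ preserves positivity. It satisfies $G1=C_0$, $\av{Gf}=C_0\av f$ and $-\Delta Gf=f-\av f$, and it commutes with the Neumann Laplacian. Applying $G$ to the equations and summing, we find that $Y:=GV\ge0$ satisfies, in $L^1(\Omega_T)$,
\begin{equation}\label{eq:Y}
\partial_tY=\av W-W+G\Big(\sum_if_i\Big)\le\av W-W .
\end{equation}
With $\delta=1/(L\tau)$ we have $-\delta\Delta Y\le\delta V\le W$. Hence $\partial_tY-\delta\Delta Y\le\av W$, and
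\[
Y(t)\le P_{\delta(t-t^-)}Y(t^-)+\Theta .
\]
If $t\le\tau$, the first term on the right is at most $C_0\nrm{V(0)}$. If $t>\tau$, it equals $P_{1/L}Y(t^-)\le C\av{Y(t^-)}\le C\av{V(0)}$. Therefore $Y(t)\le C\Theta$ for all $t$. Integrating \eqref{eq:Y} in time now gives
\begin{equation}\label{eq:intW}
\int_{t^-}^tW(t',x)\,dt'\le Y(t^-,x)+\Theta\le C\,\Theta\qquad\text{for a.e. } x .
\end{equation}

We split the integral in \eqref{eq:kato} according to $t-t'\in\,]2^{-l-1}\tau,2^{-l}\tau]$, $l\in\N$. By \eqref{eq:heat1} with $L=2$, on each piece the kernel of $P_{\Lambda(t-t')/\tau}$ is at most $C$ times a single heat kernel, independent of $t'$. By \eqref{eq:intW}, each piece contributes at most $C\Theta$. The pieces with $l\ge l_0$ contribute together at most $2^{-l_0}\tau M$. We conclude by taking the least $l_0\in\N$ for which $2^{-l_0}\tau M\le\Theta$.
\end{proof}

\section{Propagation of moments uniformly in time}\label{sec:mom}

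In this section we prove Proposition \ref{prop:bounds}. We fix a weak solution; one exists by Proposition \ref{prop:exist} and \eqref{hyp:a}, \eqref{hyp:sub}. For $k\in\N$, let $I_k=\{2^k,\dots,2^{k+1}-1\}$ and
\[
U_k:=\sum_{i\in I_k}ic_i,\qquad V_k:=\sum_{i<2^{k+1}}ic_i,\qquad W_k:=\sum_{i<2^{k+1}}id_ic_i,\qquad\tau_k:=2^{kb}.
\]
Thus $\tau_k$ is the mixing time of the shell $I_k$. By \eqref{eq:wf},
\begin{equation}\label{eq:flux}
\partial_tV_k-\Delta W_k=-F_k,\qquad F_k:=\sum_{i<2^{k+1}}\ \sum_{j\ge2^{k+1}-i}i\,a_{i,j}c_ic_j\ge0 .
\end{equation}
We set $\eta:=(1-\gamma-b)/2>0$, so that $\kappa=2\eta/(1-\gamma)\in\,]0,1]$. Constants may depend on $\Omega$, on the parameters in the assumptions, on the initial moments and on exponents such as $p$ and $q$, but never on $t$ or $k$. Until the last step, only finitely supported test sequences are used, so all computations are valid for weak solutions.

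The proof needs three lemmas. The first is a crude bound, which will only be used inside a logarithm. Monotonicity conditions like \eqref{hyp:mono} are known to give estimates which do not depend on the diffusion, see \cite{LM02b}.

\begin{lemma}\label{lem:crude}
With $B=\nrm{\rho_1^{in}}$, we have $c_i\le B\,i^\nu$ on $\R_+\times\Omega$ for all $i\in\N^*$.
\end{lemma}

\begin{proof}
Assume the bound for all sizes less than $i$. Then $\ell:=\sum_{j\le i/2}a_{i,j}c_j$ is bounded by a constant $\bar\ell$, and $Q_i^-\ge\ell c_i$. By \eqref{hyp:mono},
\[
Q_i^+\le\sum_{j\le i/2}a_{j,i-j}\,c_jc_{i-j}\le B\sum_{j\le i/2}(i-j)^\nu a_{j,i-j}\,c_j\le B\,i^\nu\ell .
\]
Thus $v=c_i-Bi^\nu$ satisfies $v(0)\le0$ and $\partial_tv-d_i\Delta v+\bar\ell v\le(\bar\ell-\ell)v\le\bar\ell v_+$. Duhamel's formula gives $\av{v_+(t)}\le\bar\ell\int_0^t\av{v_+}\,dt'$, whence $v_+=0$.
\end{proof}

The second lemma states that small clusters disappear on average. It rests on a lower bound for the mass flux, as do the gelation estimates of \cite{EMP02}. Its hypothesis follows from \eqref{hyp:a} and \eqref{hyp:mono}, with $A'=2^\nu A$.

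\begin{lemma}\label{lem:mean}
Suppose only that $\gamma<1$ and $a_{i,j}\ge i^\gamma/A'$ for $i\le j\le2i$. Then every weak solution satisfies $\av{V_k(t)}\le C\,2^{k(1-\gamma)}/t$, where $C$ depends only on $A'$ and $\gamma$.
\end{lemma}

\begin{proof}
Let $\alpha=(1-\gamma)/2$. Keeping only $i,j\in I_l$ in \eqref{eq:flux}, we get $F_l\ge C^{-1}2^{-2l\alpha}U_l^2$. The function $y=\sum_{l\le k}2^{(l-k)\alpha}\av{V_l}$ satisfies $\av{V_k}\le y\le C\av{V_k}$. By the inequalities of Jensen and Cauchy-Schwarz,
\[
-y'\ge C^{-1}2^{-k\alpha}\sum_{l\le k}2^{-l\alpha}\av{U_l}^2\ge C^{-1}2^{-2k\alpha}\av{V_k}^2\ge C^{-1}2^{-2k\alpha}y^2 .
\]
Hence $y(t)\le C\,2^{2k\alpha}/t$.
\end{proof}

The third lemma is a Duhamel inequality for a whole shell. We fix $L=4^bA$ and the corresponding $\Lambda$ and $\lambda$ of Lemma \ref{lem:heat}. By \eqref{hyp:d}, $d_n\tau_k\in[1/L,L]$ for $2^{k-1}\le n\le2^{k+2}$. The mean value theorem and \eqref{hyp:d} then give, for $h>0$ and $2^{k-1}\le n<2^{k+2}$,
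\begin{equation}\label{eq:mvt}
|H_{d_{n+1}h}-H_{d_nh}|\le\frac Cn\,\sup\Big\{\sigma|\partial_\sigma H_\sigma|\ :\ \frac{h}{L\tau_k}\le\sigma\le\frac{Lh}{\tau_k}\Big\}.
\end{equation}

\begin{lemma}\label{lem:shell}
Let $k\ge2$ and $\widetilde U_k:=U_{k-2}+U_{k-1}+U_k$. For $0\le t_0<t$,
\begin{equation}\label{eq:shell}
U_k(t)\le C\,P_{\Lambda(t-t_0)/\tau_k}\widetilde U_k(t_0)+C\,2^{-2k\eta}\int_{t_0}^tP_{\Lambda(t-t')/\tau_k}\big(W_k\widetilde U_k\big)(t')\,dt' .
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi_i=(i-2^{k-1})_+$ for $i<2^{k+1}$, and $\phi_i=0$ otherwise, so that $U_k\le2\sum_i\phi_ic_i$. Given $x$ and $t'<t$, set $h=t-t'$, $\Psi_i=\phi_iH_{d_ih}(x,\cdot)$ and $\widehat H=H_{\Lambda h/\tau_k}(x,\cdot)$. Then
\[
\sum_i\phi_ic_i(t,x)=\sum_i\phi_iP_{d_i(t-t_0)}c_i(t_0)(x)+\int_{t_0}^t\Big\langle\sum_i\Psi_iQ_i(c(t'))\Big\rangle\,dt' .
\]
The first term on the right is bounded as required by \eqref{eq:heat1}. For the second, \eqref{eq:heat1} and \eqref{eq:mvt} give $|\Psi_{n+1}-\Psi_n|\le C\widehat H$ whenever $n+1<2^{k+1}$.

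Let $i\le j$. Since $\Psi\ge0$, the quantity $\Psi_{i+j}-\Psi_i-\Psi_j$ can be positive only if $2^{k-1}<i+j<2^{k+1}$. In that case $2^{k-2}<j<2^{k+1}$, and it is at most $\Psi_{i+j}-\Psi_j\le Ci\widehat H$. Also $a_{i,j}\le C\,2^{-2k\eta}d_i\,j$ for such pairs, by \eqref{hyp:d} and \eqref{hyp:a}. Formula \eqref{eq:wf} therefore yields $\sum_i\Psi_iQ_i\le C\,2^{-2k\eta}\widehat H\,W_k\widetilde U_k$.
\end{proof}

We shall use twice the following observation, which is proved by induction. If finite nonnegative numbers $z_k$ satisfy $z_k\le C+\frac14(z_{k-2}+z_{k-1}+z_k)$ for all $k\ge k_0$, then
\begin{equation}\label{eq:rec}
z_k\le\max(4C,z_{k_0-2},z_{k_0-1})\qquad\text{for all } k\ge k_0 .
\end{equation}

\noindent\textit{Proof of Proposition \ref{prop:bounds}.}
We show that for every $p>0$,
\begin{equation}\label{eq:key}
\nrm{U_k(t)}\le C_p\min\Big\{\Big(\frac{2^k}{s(t)}\Big)^{1-\gamma},\Big(\frac{s(t)}{2^k}\Big)^p\Big\}\qquad\text{for all } k\in\N,\ t\ge0 .
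\end{equation}

\textit{Step 1: coagulation is small over one mixing time.} Let
\[
\omega_k(t):=\big(1+2^{-k(1-\gamma)}t\big)^{-1}\le\min\big\{1,(2^k/s(t))^{1-\gamma}\big\}.
\]
Lemma \ref{lem:mean} and $\av{V_k}\le m$ give $\av{V_k(t)}\le C\omega_k(t)$. We use this for the shells with $2^l\le s(t)$, and the bound on the total mass for the others. Since $1-\gamma-b>0$,
\[
\av{W_k(t)}\le C\sum_{2^l\le s(t)}2^{-lb}\Big(\frac{2^l}{s(t)}\Big)^{1-\gamma}+Am\,s(t)^{-b}\le C\,s(t)^{-b}=C(1+t)^{\kappa-1}.
\]
Proposition \ref{prop:pot} thus applies to $(ic_i)_{i<2^{k+1}}$, with $\tau=\tau_k$, $\Theta=C\tau_k^\kappa$ and, by Lemma \ref{lem:crude}, $M=C\,2^{k(\nu+2)}$. We have $b\kappa-2\eta=-2\eta\kappa$. Hence, with $t^-=\max(t-\tau_k,0)$,
\begin{equation}\label{eq:small}
2^{-2k\eta}\,\Big\Vert\int_{t^-}^tP_{\Lambda(t-t')/\tau_k}W_k(t')\,dt'\Big\Vert_\infty\le\varepsilon_k:=C\,(k+1)\,2^{-2k\eta\kappa}.
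\end{equation}
The numbers $\varepsilon_k$ do not depend on $t$, and they tend to $0$.

\smallskip
\textit{Step 2: small sizes.} For each $i$, we have $\nrm{c_i(t)}\le C_i/(1+t)$. For $t\le2$ this follows from Lemma \ref{lem:crude}. For $t\ge2$ it follows by induction on $i$ from Lemma \ref{lem:mean} and
\[
\nrm{c_i(t)}\le C_i\av{c_i(t-1)}+\sup_{t-1\le t'\le t}\nrm{Q_i^+(c(t'))} .
\]
Consequently $Z_k:=\sup_{t\ge0}\nrm{U_k(t)}/\omega_k(t)$ is finite for every $k$.

Since $\tau_k\le2^{k(1-\gamma)}$, we have $\omega_k(t')\le2\omega_k(t)$ for $t'\in[t^-,t]$. We apply \eqref{eq:shell} with $t_0=t^-$. If $t\le\tau_k$, its first term is at most $C\nrm{\rho_1^{in}}\le C\omega_k(t)$. If $t>\tau_k$, it is at most $C\av{V_k(t^-)}\le C\omega_k(t)$. Using \eqref{eq:small} and $\omega_{k-2}\le\omega_{k-1}\le\omega_k$, we obtain
\[
Z_k\le C+C\varepsilon_k\,(Z_{k-2}+Z_{k-1}+Z_k).
\]
By \eqref{eq:rec}, the sequence $(Z_k)$ is bounded, that is,
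\begin{equation}\label{eq:step2}
\nrm{U_k(t)}\le C\min\big\{1,(2^k/s(t))^{1-\gamma}\big\}.
\end{equation}

\textit{Step 3: large sizes.} Fix $t$, write $s=s(t)$, and let $X_k=\sup_{t'\le t}\nrm{U_k(t')}$. For $2^k\ge s$ and $t'\le t$, summing \eqref{eq:step2} over the shells gives
\[
\nrm{W_k(t')}\le C\,s(t')^{-b}\Big(1+\log\frac{2^k}{s(t')}\Big)\le C\,s(t')^{-b-\eta}\,2^{k\eta}=C\,2^{k\eta}\,\frac{s(t')^\eta}{1+t'} .
\]
Hence $2^{-2k\eta}\int_0^t\nrm{W_k}\,dt'\le C(s/2^k)^\eta$. We apply \eqref{eq:shell} with $t_0=0$, at all times up to $t$, and use \eqref{hyp:in}. For $2^k\ge4s$ this gives
\[
X_k\le C_p\,2^{-kp}+C\,(s/2^k)^\eta\,(X_{k-2}+X_{k-1}+X_k).
\]
Let $z_k=(2^k/s)^pX_k$. There is $R_p\ge4$, independent of $t$, such that $z_k\le C_p+\frac14(z_{k-2}+z_{k-1}+z_k)$ when $2^k\ge R_ps$. When $2^k<R_ps$, \eqref{eq:step2} gives $z_k\le CR_p^p$. By \eqref{eq:rec}, $z_k$ is bounded independently of $k$ and $t$. This proves \eqref{eq:key}.

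\smallskip
\textit{Step 4: conclusion.} Multiplying \eqref{eq:key} by $2^{k(q-1)}$ and summing, with $p>q-1$, gives \eqref{eq:upper}. In particular $\nrm{c_i(t)}$ decays faster than any power of $i$, locally uniformly in time. So \eqref{eq:wf} holds for all sequences of polynomial growth, and $\phi_i=i$ gives $\av{\rho_1(t)}=m$. The terms $Q_i(c)$ are bounded on $\Omega_T$, so the concentrations and the moments are continuous on $]0,\infty[\times\overline\Omega$.

These conclusions hold for every weak solution, and uniqueness follows as in \cite{BC90,HR07}. Indeed, let $c,c'$ be two solutions and $h_i=c_i-c_i'$. Kato's inequality, \eqref{eq:wf} with $\phi_i=i\,\mathrm{sgn}\,h_i$, and the bound $a_{i,j}\le Aij$ give
\[
\frac d{dt}\Big\langle\sum_ii|h_i|\Big\rangle\le\Big\langle\sum_{i,j}a_{i,j}|h_i|\,j\,(c_j+c_j')\Big\rangle\le A\nrm{\rho_2+\rho_2'}\Big\langle\sum_ii|h_i|\Big\rangle .
\]
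Gronwall's lemma shows that $h=0$. \hfill$\qed$

\section{Asymptotic homogeneity and scaling limits}\label{sec:scal}

We now turn to Theorem \ref{th:main}. It follows from \eqref{eq:step2} that
\begin{equation}\label{eq:rate}
2^{-2k\eta}\sum_{l\le k}2^{-lb}\nrm{U_l(t)}\le\frac C{1+t}\qquad\text{for all } k\in\N,\ t\ge0 .
\end{equation}
In words, absorbing smaller clusters changes the size of a cluster at a relative rate of at most $C/t$. Over one mixing time of the shell $I_k$, this can only create an inhomogeneity of relative size $\tau_k/t$. The next lemma makes this precise.

\begin{lemma}\label{lem:osc}
Let $t\ge0$ and $p\ge0$. Let $(\phi_n)_{n\in\N}$ satisfy $\phi_0=0$ and $|\phi_{n+1}-\phi_n|\le(1+n/s(t))^p$. Then
\[
\Big\Vert\sum_i\phi_i\big(c_i(t)-\av{c_i(t)}\big)\Big\Vert_\infty\le C_p\,(1+t)^{-\kappa}.
\]
\end{lemma}

\begin{proof}
For $t\le1$ this follows from \eqref{eq:upper}, so let $t\ge1$. Given $x$ and $h=t-t'$, set $\Psi_i=\phi_i\,(H_{d_ih}(x,\cdot)-1)$. Duhamel's formula gives
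\[
\sum_i\phi_i\big(c_i(t,x)-\av{c_i(t)}\big)=\Big\langle\sum_i\Psi_i|_{h=t}\,c_i^{in}\Big\rangle+\int_0^t\Big\langle\sum_i\Psi_iQ_i(c(t'))\Big\rangle\,dt' .
\]
Let $\beta_k=(1+2^k/s(t))^p$ and $E_k=e^{-\lambda h/\tau_k}(H_{\Lambda h/\tau_k}(x,\cdot)+1)$. By \eqref{eq:heat2} and \eqref{eq:mvt},
\[
|\Psi_n|\le C\,n\,\beta_kE_k,\qquad|\Psi_{n+1}-\Psi_n|\le C\beta_kE_k\qquad\text{for } 2^k\le n<2^{k+2}.
\]
For $i\le j$ with $i\in I_l$ and $j\in I_k$, it follows from this and \eqref{hyp:a} that
\[
a_{i,j}\,|\Psi_{i+j}-\Psi_j-\Psi_i|\le C\,2^{-lb}\,2^{-2k\eta}\,ij\,\beta_k\,(E_k+E_l).
\]
Moreover $\av{E_k+E_l}\le4e^{-\lambda h/\tau_k}$, because $\tau_l\le\tau_k$. We insert these bounds in \eqref{eq:wf} and sum over $l\le k$ by means of \eqref{eq:rate}. The quantity to be estimated is then at most
\begin{equation}\label{eq:oscsum}
C\sum_k\beta_k\Big(e^{-\lambda t/\tau_k}N_k(0)+\int_0^te^{-\lambda(t-t')/\tau_k}\,N_k(t')\,\frac{dt'}{1+t'}\Big),
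\end{equation}
where $N_k(t')$ is the minimum appearing in \eqref{eq:key} at time $t'$, with $p+2b+1$ in place of $p$. For $t'\le t$ we have $\beta_k\le(1+2^k/s(t'))^p$, and therefore
\[
\sum_k\beta_k\,\tau_k^{\,n}\,N_k(t')\le C\,s(t')^{nb}\qquad\text{for } n=1,2 .
\]

For $t'\in[t/2,t]$ we have $N_k(t')\le CN_k(t)$, and the exponential has integral at most $\tau_k/\lambda$. This part of \eqref{eq:oscsum} is thus at most $C\,s(t)^b/(1+t)=C(1+t)^{-\kappa}$. In the remaining terms, the exponential is at most $C\tau_k^2/t^2$. They contribute at most
\[
C\,t^{-2}s(t)^{2b}\log(2+t)\le C\,(1+t)^{-2\kappa}\log(2+t)\le C\,(1+t)^{-\kappa}.\qedhere
\]
\end{proof}

\noindent\textit{Proof of Theorem \ref{th:main}.}
We begin with (i). Lemma \ref{lem:osc}, applied to a constant multiple of $\phi_i=s(t)^{1-q}i^q$, gives \eqref{eq:homog}. In particular $\rho_1\ge m/2$ for $t\ge t_*$. Given $q>\gamma$ with $q\ne1$, choose $q'>\gamma$ and $\vartheta\in\,]0,1[$ such that $1=\vartheta q+(1-\vartheta)q'$. H\"older's inequality and \eqref{eq:upper} give
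\[
m/2\le\rho_q^{\vartheta}\,\rho_{q'}^{1-\vartheta}\le C\,\big(\rho_q\,s(t)^{1-q}\big)^\vartheta ,
\]
which completes the proof of \eqref{eq:twosided}.

Suppose now that $\gamma=0$ and $\inf a_{i,j}>0$, so that $s(t)=1+t$. The lower bound on $\rho_0$ follows from $\rho_0\ge\rho_1^2/\rho_2$. For the upper bound, \eqref{eq:wf} with $\phi_i=1$ and Jensen's inequality give $\av{\rho_0(t)}\le C/t$. Since $\rho_0\le\rho_1\le C$, we may assume that $s(t)^b\le t/2$. By \eqref{eq:key}, the shells with $k\le1$ or $2^k>s(t)$ contribute at most $C/t$ to $\rho_0(t)$. For the other shells we use \eqref{eq:shell} with $t_0=t-\tau_k\ge t/2$, then \eqref{eq:rate}, \eqref{eq:step2} and the monotonicity in time of $\av{V_k}$:
\[
2^{-k}\nrm{U_k(t)}\le C\,2^{-k}\av{V_k(t/2)}+C\,\tau_k/t^2 .
\]
As $\sum_k2^{-k}V_k\le4\rho_0$, summing over these shells gives $C\av{\rho_0(t/2)}+C\,t^{b-2}\log t\le C/t$.

\smallskip
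We next prove (ii). By \eqref{eq:upper}, for all $q>\gamma$ and all $x$,
\begin{equation}\label{eq:mom}
\int y^q\,df_t^T(x)\le C_q\,(t+1/T)^{\frac{q-1}{1-\gamma}} .
\end{equation}
Let $\varphi$ be as in Definition \ref{def:dust}, and set $D\varphi(y,z)=\varphi(y+z)-\varphi(y)-\varphi(z)$. Since $TS^{\gamma-1}=1$, formula \eqref{eq:wf} with $\phi_i=S\varphi(i/S)$ gives
\begin{equation}\label{eq:resceq}
\frac d{dt}\Big\langle\int\varphi\,df_t^T\Big\rangle=\frac12\Big\langle\iint K\,D\varphi\ df_t^T\,df_t^T\Big\rangle .
\end{equation}
By homogeneity and continuity, \eqref{hyp:a} extends to $K(y,z)\le Ay^{-b}z^{\gamma+b}$ for all real $0<y\le z$. For such $y,z$ we have $|D\varphi|\le Cy(1+z)^p$ for some $p$, and $y^{1-b}\le y^{\gamma+\eta}z^\eta$. Hence, for $q$ large enough and all $y,z>0$,
\begin{equation}\label{eq:dom}
|\varphi(y)|\le C\,g(y),\qquad|K\,D\varphi|(y,z)\le C\,g(y)\,g(z),\qquad g(y):=y^{\gamma+\eta}+y^q .
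\end{equation}
By \eqref{eq:mom}-\eqref{eq:dom}, the functions $t\mapsto\av{\int\varphi\,df_t^T}$ are bounded and Lipschitz on compact subsets of $]0,\infty[$, uniformly in $T\ge1$. Ascoli's theorem and a diagonal argument give a subsequence along which $\av{f_t^{T_n}}$ converges vaguely, for every $t>0$, to a vaguely continuous family $f_t$.

For $\varphi\in\C^1_c(]0,\infty[)$, Lemma \ref{lem:osc} at time $Tt$, with $p=0$, gives
\[
\sup_x\Big|\int\varphi\,df_t^T(x)-\Big\langle\int\varphi\,df_t^T\Big\rangle\Big|\le C\,(Tt)^{-\kappa}\sup|\varphi'| .
\]
So $f_t^{T_n}(x_n)\to f_t$ vaguely, for any sequence of points $x_n\in\overline\Omega$. If $g(y)=y^q+y^{q'}$ with $\gamma<q\le q'$, then \eqref{eq:mom}, used with one exponent in $]\gamma,q[$ and one above $q'$, shows that the measures $g\,f_t^{T_n}(x_n)$ are tight in $]0,\infty[$. They therefore converge narrowly, and so do their tensor squares. This proves \eqref{eq:conv}, and it shows that $f_t$ has mass $m$ and the moment bounds of Definition \ref{def:dust}. Together with \eqref{eq:dom} and dominated convergence in $(t,x)$, it also lets us pass to the limit in the time-integrated form of \eqref{eq:resceq}. Hence $f$ is a solution from dust.

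\smallskip
Finally, for $\mu>0$, the formula $\int\varphi\,d\tilde f_t=\mu\int\varphi(y/\mu)\,df_{\mu^{1-\gamma}t}(y)$ maps solutions from dust with mass $m$ to solutions of the same kind. If there is only one, it is invariant under these maps, that is, self-similar. All the limits in (ii) then coincide, which proves (iii). \hfill$\qed$

\medskip

The corollary now requires only a uniqueness statement for the homogeneous equation. We obtain it from a distance of Zolotarev type; closely related distances and perturbation arguments appear in \cite{FL06,CMM10,CT21}.

\medskip
\noindent\textit{Proof of Corollary \ref{cor:ss}.}
Let $K_-=\inf K$ and $K_+=\sup K$. Assumption \eqref{hyp:a} holds with $\gamma=0$. For $z\ge y$, Euler's identity gives $|z\partial_zK|=|y\partial_yK|\le\theta/2\le K$, so \eqref{hyp:mono} holds with $\nu=1$. By Theorem \ref{th:main}, used at $t=1$, it is enough to show that two solutions from dust $f,f'$ with mass $m$ coincide.

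For $\varphi(y)=1-e^{-ry}$ we have $D\varphi(y,z)=-\varphi(y)\varphi(z)$, so \eqref{eq:hom} gives $\int\varphi\,df_t\le2/(K_-t)$. Letting $r\to\infty$, we see that $\mu_t:=(f_t+f_t')/2$ has total measure at most $n(t):=2/(K_-t)$. Define
\[
\zeta(t):=\sup\Big\{\int\varphi\,d(f_t-f_t')\ :\ \varphi\in\C^2(]0,\infty[),\ \varphi(0^+)=0,\ |\varphi''|\le1\Big\}.
\]
As the two masses agree, $\zeta(t)\le\int y^2d\mu_t\le Ct$. For $\varphi$ as in this supremum,
\[
\frac d{dt}\int\varphi\,d(f_t-f_t')=\int\mathcal L_t\varphi\ d(f_t-f_t'),\qquad\mathcal L_t\varphi(y):=\int K(y,z)\,D\varphi(y,z)\,d\mu_t(z).
\]
We have $|D\varphi|\le yz$ and $|\partial_yD\varphi|\le z$. Hence $\mathcal L_t\varphi(0^+)=0$, and by \eqref{hyp:pert},
\[
(\mathcal L_t\varphi)''(y)=\int K(y,z)\,\big[\varphi''(y+z)-\varphi''(y)\big]\,d\mu_t(z)+R(y),\qquad|R|\le\theta\,n(t).
\]
Since $\int K\,d\mu_t\le K_+n$, it follows that $|(\mathcal L_t\varphi+K_+n\,\varphi)''|\le(K_++\theta)\,n$. With the integrating factor $J(t)=t^{2K_+/K_-}$, we obtain for $0<t_0<t$
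\[
J(t)\zeta(t)\le J(t_0)\zeta(t_0)+(K_++\theta)\int_{t_0}^tn(t')\,J(t')\,\zeta(t')\,dt' .
\]
By Gronwall's lemma, $\zeta(t)\le C\,t_0\,(t/t_0)^{2\theta/K_-}$. This tends to $0$ with $t_0$, because $2\theta<K_-$. Thus $f=f'$. For $K=2$, the solution from dust is the classical one, $df_t=(mt^2)^{-1}e^{-y/(mt)}dy$. \hfill$\qed$

\section{Persistence of inhomogeneities for slow diffusion}\label{sec:freeze}

When $\gamma+b>1$, most clusters become too large to move before they have travelled far. The proof below splits the mass at a size which grows with time, and uses only \eqref{eq:flux} and Lemma \ref{lem:mean}.

\medskip
\noindent\textit{Proof of Proposition \ref{prop:freeze}.}
By homogeneity we may assume that $\nrm\varphi+\nrm{\Delta\varphi}\le1$. Testing \eqref{eq:flux} against $\varphi\ge0$ and letting $k\to\infty$, we first get
\begin{equation}\label{eq:early}
\av{\varphi\rho_1(t)}\le\av{\varphi\rho_1^{in}}+Amt .
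\end{equation}
Next, for $n>k$, we have $\partial_t(V_n-V_k)-\Delta(W_n-W_k)\le F_k$ and $\av{W_n-W_k}\le A\,2^{-kb}m$. Also $\int_{t_0}^t\av{F_k}\,dt'=\av{V_k(t_0)}-\av{V_k(t)}$. We test the inequality against $\varphi$, add $\av{\varphi V_k(t)}\le\av{V_k(t)}$, and let $n\to\infty$. By Lemma \ref{lem:mean}, for $t_0\le t\le2t_0$,
\[
\av{\varphi\rho_1(t)}\le\av{\varphi\rho_1(t_0)}+C\,2^{k(1-\gamma)}/t_0+A\,2^{-kb}m\,t_0 .
\]
If $t_0\ge m^{-1/2}$, we can choose $k\in\N$ with $2^k\le(mt_0^2)^{1/(1-\gamma+b)}<2^{k+1}$. Both error terms are then at most
\[
C\sqrt m\,(\sqrt m\,t_0)^{-\epsilon},\qquad\epsilon:=\frac{\gamma+b-1}{1-\gamma+b}>0 .
\]
Summing over dyadic time intervals, we obtain for all $t\ge t_0\ge m^{-1/2}$
\begin{equation}\label{eq:late}
\av{\varphi\rho_1(t)}\le\av{\varphi\rho_1(t_0)}+C\sqrt m\,(\sqrt m\,t_0)^{-\epsilon}.
\end{equation}
Estimates \eqref{eq:early} and \eqref{eq:late}, with $t_0=m^{-1/2}$, give \eqref{eq:freeze}. Moreover, \eqref{eq:late} shows that the upper and lower limits of $\av{\varphi\rho_1(t)}$ as $t\to\infty$ agree. The admissible functions $\varphi$ span a dense subspace of $\C(\overline\Omega)$ and $\av{\rho_1}\le m$, so $\rho_1(t)$ converges weakly. \hfill$\qed$

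\begin{remark}\label{rem:const}
For $a_{i,j}=2$ and $\rho_1^{in}\le B$, mass is conserved whatever the $d_i$ are. Indeed, suppose that $c_j\le B/j$ for $j<i$, and let $\ell=2\sum_{j<i}c_j$. Then $Q_i^+=\frac2i\sum_{j<i}(i-j)c_{i-j}c_j\le\ell B/i$ and $Q_i^-\ge\ell c_i$, so the proof of Lemma \ref{lem:crude} gives $c_i\le B/i$. For $\phi_i=\min(i,(2R-i)_+)$, formula \eqref{eq:wf} then yields
\[
\Big|\sum_i\phi_iQ_i\Big|\le4\sum_{j>R/2}c_j\sum_{i\le j}ic_i\le4B\sum_{j>R/2}jc_j ,
\]
which tends to $0$ in $L^1(\Omega_T)$ as $R\to\infty$.

We can therefore apply \eqref{eq:freeze} to both $\varphi$ and $\nrm\varphi-\varphi$. For the constant kernel, $d_i=i^{-b}$ and data satisfying \eqref{hyp:in}, the conclusion is as follows. If $b<1$, the solution forgets everything about the data except $m$. If $b>1$, the normalised density $\rho_1(t)/m$ stays for all times within a weak distance $O(m^{-1/2})$ of its initial value.
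\end{remark}

\section*{Appendix}

We derive Lemma \ref{lem:heat} from the following known bounds. In a smooth bounded domain there is $C_1\ge1$ such that, for $0<\tau\le1$, with $\hat\tau=\min(\tau,1)$,
\[
H_\tau(x,x')\ge\frac{e^{-C_1|x-x'|^2/\tau}}{C_1\,\hat\tau^{N/2}},\qquad\big(H_\tau+\tau|\partial_\tau H_\tau|\big)(x,x')\le\frac{C_1\,e^{-|x-x'|^2/(C_1\tau)}}{\hat\tau^{N/2}} .
\]
See \cite{GSC11} for the two-sided bounds on $H_\tau$, and \cite{Dav97} for the passage to the time derivative.

\begin{proof}[Proof of Lemma \ref{lem:heat}]
Let $\tau\ge1$. The semigroup property gives $H_\tau\ge\inf H_1>0$. Since $\Omega$ is connected, the Neumann Laplacian has a spectral gap. Writing $P_\tau=P_{1/3}P_{\tau-2/3}P_{1/3}$ and using the spectral theorem for the middle factor, we get
\[
|H_\tau-1|+\tau|\partial_\tau H_\tau|\le Ce^{-\lambda_0\tau}\qquad\text{for } \tau\ge1,
\]
with some $\lambda_0>0$. As $\Omega$ is bounded, the two Gaussian bounds above therefore hold for all $\tau>0$, after increasing $C_1$. This proves the first two claims.

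Comparing the upper bound at time $\sigma$ with the lower bound at time $\Lambda\tau$ gives \eqref{eq:heat1}, with $\Lambda=C_1^2L$. For $\tau\le L$, \eqref{eq:heat2} follows from \eqref{eq:heat1}. For $\tau\ge L$ we have $\sigma\ge\tau/L\ge1$, and \eqref{eq:heat2} follows from the last display, with $\lambda=\lambda_0/L$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC90} J. M. Ball, J. Carr. The discrete coagulation-fragmentation equations: existence, uniqueness, and density conservation. \emph{J. Stat. Phys.} 61 (1990).

\bibitem{BLL19} J. Banasiak, W. Lamb, Ph. Lauren\c cot. \emph{Analytic Methods for Coagulation-Fragmentation Models}. CRC Press, 2019.

\bibitem{BW97} Ph. B\'enilan, D. Wrzosek. On an infinite system of reaction-diffusion equations. \emph{Adv. Math. Sci. Appl.} 7 (1997).

\bibitem{Bou26} H. Bouton. Absence of gelation and regularity for coagulation-fragmentation-diffusion equations with critical coagulation rate in low dimension. arXiv:2609.22399 (2026).

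\bibitem{BDF17} M. Breden, L. Desvillettes, K. Fellner. Smoothness of moments of the solutions of discrete coagulation equations with diffusion. \emph{Monatsh. Math.} 183 (2017).

\bibitem{CDF10} J. A. Ca\~nizo, L. Desvillettes, K. Fellner. Regularity and mass conservation for discrete coagulation-fragmentation equations with diffusion. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 27 (2010).

\bibitem{CMM10} J. A. Ca\~nizo, S. Mischler, C. Mouhot. Rate of convergence to self-similarity for Smoluchowski's coagulation equation with constant coefficients. \emph{SIAM J. Math. Anal.} 41 (2010).

\bibitem{CT21} J. A. Ca\~nizo, S. Throm. The scaling hypothesis for Smoluchowski's coagulation equation with bounded perturbations of the constant kernel. \emph{J. Differential Equations} 270 (2021).

\bibitem{CaDF08} J. A. Carrillo, L. Desvillettes, K. Fellner. Exponential decay towards equilibrium for the inhomogeneous Aizenman-Bak model. \emph{Comm. Math. Phys.} 278 (2008).

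\bibitem{Dav97} E. B. Davies. Non-Gaussian aspects of heat kernel behaviour. \emph{J. London Math. Soc.} 55 (1997).

\bibitem{DE88} P. G. J. van Dongen, M. H. Ernst. Scaling solutions of Smoluchowski's coagulation equation. \emph{J. Stat. Phys.} 50 (1988).

\bibitem{EMP02} M. Escobedo, S. Mischler, B. Perthame. Gelation in coagulation and fragmentation models. \emph{Comm. Math. Phys.} 231 (2002).

\bibitem{FMT20} K. Fellner, J. Morgan, B. Q. Tang. Global classical solutions to quadratic systems with mass control in arbitrary dimensions. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 37 (2020).

\bibitem{FL06} N. Fournier, Ph. Lauren\c cot. Well-posedness of Smoluchowski's coagulation equation for a class of homogeneous kernels. \emph{J. Funct. Anal.} 233 (2006).

\bibitem{FW66} S. K. Friedlander, C. S. Wang. The self-preserving particle size distribution for coagulation by Brownian motion. \emph{J. Colloid Interface Sci.} 22 (1966).

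\bibitem{GSC11} P. Gyrya, L. Saloff-Coste. Neumann and Dirichlet heat kernels in inner uniform domains. \emph{Ast\'erisque} 336 (2011).

\bibitem{HR07} A. Hammond, F. Rezakhanlou. Moment bounds for the Smoluchowski equation and their consequences. \emph{Comm. Math. Phys.} 276 (2007).

\bibitem{KP94} M. Kreer, O. Penrose. Proof of dynamical scaling in Smoluchowski's coagulation equation with constant kernel. \emph{J. Stat. Phys.} 75 (1994).

\bibitem{LM02a} Ph. Lauren\c cot, S. Mischler. Global existence for the discrete diffusive coagulation-fragmentation equations in $L^1$. \emph{Rev. Mat. Iberoamericana} 18 (2002).

\bibitem{LM02b} Ph. Lauren\c cot, S. Mischler. The continuous coagulation-fragmentation equations with diffusion. \emph{Arch. Ration. Mech. Anal.} 162 (2002).

\bibitem{LM04} Ph. Lauren\c cot, S. Mischler. On coalescence equations and related models. In \emph{Modeling and Computational Methods for Kinetic Equations}, Birkh\"auser, 2004.

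\bibitem{MP04} G. Menon, R. L. Pego. Approach to self-similarity in Smoluchowski's coagulation equations. \emph{Comm. Pure Appl. Math.} 57 (2004).

\bibitem{Nor14} J. Norris. Measure solutions for the Smoluchowski coagulation-diffusion equation. arXiv:1408.5228 (2014).

\bibitem{Rez14} F. Rezakhanlou. Pointwise bounds for the solutions of the Smoluchowski equation with diffusion. \emph{Arch. Ration. Mech. Anal.} 212 (2014).

\bibitem{Smo16} M. Smoluchowski. Drei Vortr\"age \"uber Diffusion, Brownsche Molekularbewegung und Koagulation von Kolloidteilchen. \emph{Physik. Z.} 17 (1916).

\bibitem{Smo17} M. Smoluchowski. Versuch einer mathematischen Theorie der Koagulationskinetik kolloider L\"osungen. \emph{Z. Phys. Chem.} 92 (1917).

\end{thebibliography}

\end{document}
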